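\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{terminology}[thm]{Terminology}
\newtheorem{say}[thm]{}
\numberwithin{equation}{thm}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\renewcommand\labelenumi{\rm(\roman{enumi})}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
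\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Du Bois singularities and $F$-anti-nilpotent reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every Du~Bois scheme we attach a smooth projective scheme $W$ such that, wherever $W$ has weakly ordinary reduction, the Du~Bois scheme has $F$-anti-nilpotent reduction. Hence the weak ordinarity conjecture is equivalent to the assertion that Du~Bois singularities are exactly those of dense $F$-anti-nilpotent type. This gives a precise form to a suggestion of Koll\'ar and Kov\'acs. We also answer their question on small deformations: having liftable local cohomology is an open condition in flat families of equal characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

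\noindent
In the dictionary between singularities in characteristic $0$ and singularities defined by Frobenius, the entry opposite ``Du~Bois'' has traditionally been ``$F$-injective'' \cite{Sch09,BST17}. For deformation theory this entry is unsatisfactory. Du~Bois singularities have \emph{liftable local cohomology}: their local cohomology classes lift to every nilpotent thickening \cite{MSS17,KK20}. Moreover, a scheme is Du~Bois along a Du~Bois Cartier divisor \cite{KS16}. Both statements fail for $F$-injective singularities, the second by a recent example of Schwede and Simpson \cite{SS26}. Both hold, in equal characteristic, for the following smaller class \cite{MQ18,MSS17}, which was introduced by Enescu and Hochster \cite{EH08} and contains all $F$-pure singularities \cite{Ma14}.

\begin{defn}\label{def:an}
A module $H$ with a Frobenius action $F$ is \emph{anti-nilpotent} if $F$ is injective on $H/L$ for every submodule $L$ with $F(L)\subseteq L$. A noetherian scheme $X$ of characteristic $p$ is \emph{$F$-anti-nilpotent} if $H^i_x(\sO_{X,x})$ is anti-nilpotent for every $i$ and every point $x\in X$, closed or not.
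\end{defn}

Koll\'ar and Kov\'acs suggested that this may be the better analog of Du~Bois singularities, and left the matter open \cite[\S7]{KK20}. The test of such an analogy is whether Du~Bois singularities reduce to $F$-anti-nilpotent ones. The difficulty is that Definition~\ref{def:an} involves all $F$-stable submodules at all points. These depend on $p$, live over complete local rings, and need not come from characteristic $0$. We show that nevertheless a single ordinarity condition controls all of them.

\begin{defn}\label{def:red}
Let $k$ be an algebraically closed field of characteristic $0$ and $X$ a $k$-scheme of finite type. A \emph{model} of $X$ is a scheme $X_A$ of finite type over a finitely generated subring $A\subset k$ with $X_A\otimes_Ak\simeq X$. A \emph{reduction} is a homomorphism $s:A\to\bF$ to a finite field, and we put $X_s:=X_A\otimes_A\bF$. We say that $X$ has \emph{dense $\mathsf P$ type} if, for some model, $X_s$ has property $\mathsf P$ for a dense set of closed points $s\in\Spec A$.

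A smooth projective scheme $W$ over a finite field, not necessarily connected, is \emph{weakly ordinary} if Frobenius is bijective on $H^i(W,\sO_W)$ for every $i$.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be a scheme of finite type over $k$. Then there are a smooth projective $k$-scheme $W$ and models of $X$ and $W$ such that the following hold for every reduction $s$ with $W_s$ weakly ordinary.
\begin{enumerate}
\item For every $x\in X_s$ and every $i$, the quotient of $H^i_x(\sO_{X_s,x})$ by the submodule of elements killed by a power of Frobenius is anti-nilpotent.
\item If $X$ is Du~Bois, then $X_s$ is $F$-anti-nilpotent.
\end{enumerate}
\end{thm}

Some ordinarity assumption is unavoidable; see Example~\ref{ex:cone}. The \emph{weak ordinarity conjecture} of Musta\c t\u a and Srinivas \cite[1.1]{MS11} predicts that, for every model of a smooth connected projective variety $V$, Frobenius is bijective on $H^{\dim V}(V_s,\sO_{V_s})$ for a dense set of closed points $s$.

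\begin{cor}\label{cor:equiv}
The following are equivalent.
\begin{enumerate}
\item The weak ordinarity conjecture holds.
\item For every $k$, a $k$-scheme of finite type is Du~Bois if and only if it has dense $F$-anti-nilpotent type.
\end{enumerate}
\end{cor}

Bhatt, Schwede and Takagi proved this with ``$F$-injective'' in place of ``$F$-anti-nilpotent'' \cite[Theorem~B]{BST17}. Thus the stronger correspondence requires no more arithmetic than the traditional one. The weak ordinarity conjecture itself remains open, and we do not prove either of the two equivalent statements.

Theorem~\ref{thm:main} follows from our main technical result, which concerns arbitrary morphisms.

\begin{thm}[= Theorem~\ref{thm:direct}]\label{thm:tech}
Let $\pi:Y\to\bP^n_k$ be a morphism from a smooth projective $k$-scheme. Then there are a smooth projective $k$-scheme $W$ and models of $\pi$ and $W$ with the following property. If $W_s$ is weakly ordinary, $x\in\bP^n_s$, and $N$ is a submodule of the completion of $R^j\pi_{s*}\omega_{Y_s}$ at $x$ that is stable under the Cartier operator $\kappa$, then $\kappa(N)=N$.
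\end{thm}

When $N$ is the whole module, this is due to Musta\c t\u a and Srinivas for $j=0$ \cite[5.10]{MS11} and to Bhatt, Schwede and Takagi in general \cite[4.4]{BST17}. We reach arbitrary $N$ in two steps. Where $\pi$ is smooth over its image, we apply their result to a high fiber power of $\pi$. This bounds the multiplicity of the Hasse invariant at every point, and the bound forces every $N$ to be a direct summand. Along the remaining divisor we use semistable reduction, as in \cite{MS11}, and filter $N$ by submodules of similar direct images from varieties of smaller dimension.

Koll\'ar and Kov\'acs also asked whether having liftable local cohomology is preserved by small deformations \cite[\S8]{KK20}. In equal characteristic it is.

\begin{thm}\label{thm:open}
Let $B$ be a noetherian scheme over a field and $f:X\to B$ a flat morphism of finite type.
\begin{enumerate}
\item The set of $x\in X$ at which the fiber $X_{f(x)}$ has liftable local cohomology over $B$ is open.
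\item In positive characteristic, the subset where the fiber is in addition geometrically $F$-injective is also open.
\end{enumerate}
\end{thm}

In particular, small equicharacteristic deformations of geometrically $F$-anti-nilpotent singularities are $F$-injective and have liftable local cohomology. We make no claim that they remain $F$-anti-nilpotent. The passage from a fiber to the total space of a one-parameter family is due to Dao, De~Stefani and Ma \cite[3.1]{DDM21}, and we use it. In mixed characteristic Theorem~\ref{thm:open}(i) fails; see Example~\ref{ex:mixed}.

\begin{say}\textsc{The organization of the paper.}
Section~\ref{sec:ex} contains examples. In Section~\ref{sec:cartier} we prove two criteria for anti-nilpotence over a local ring. We apply the first to smooth families in Section~\ref{sec:smooth}, and the second in Section~\ref{sec:direct}, where Theorem~\ref{thm:tech} is proved. Theorem~\ref{thm:main} and Corollary~\ref{cor:equiv} are derived in Section~\ref{sec:DB}. Section~\ref{sec:defo}, which is independent of Sections~\ref{sec:cartier}--\ref{sec:DB}, contains the proof of Theorem~\ref{thm:open}.
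\end{say}

\begin{say}\textsc{Cartier modules.}\label{say:cartier}
A \emph{Cartier module} \cite{BB11} over a noetherian $\bF_p$-algebra $R$ is a finite $R$-module $M$ with an additive map $\kappa:M\to M$ such that $\kappa(a^pm)=a\kappa(m)$. The same definition applies to coherent sheaves. A \emph{Cartier submodule} is a submodule $N$ with $\kappa(N)\subseteq N$. Note that $\kappa(N)$ is again a submodule. We call $M$ \emph{pure} if $\kappa(M)=M$, and \emph{anti-nilpotent} if all its Cartier submodules are pure.

On a scheme of finite type over a finite field, $\kappa$ extends to the completion $\widehat M_x$ of each stalk. We call $M$ \emph{formally anti-nilpotent at $x$} if $\widehat M_x$ is anti-nilpotent over $\widehat\sO_x$, and \emph{formally anti-nilpotent} if this holds at every point. These notions are unchanged by push-forward along a closed embedding.

Throughout, $k$ is an algebraically closed field of characteristic $0$ and $F$ is the absolute Frobenius.
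\end{say}

\section{Examples}\label{sec:ex}

\subsection{Reductions of cones}

\begin{exmp}[\emph{Ordinarity is necessary}]\label{ex:cone}
Let $V$ be a smooth connected projective variety of positive dimension over $k$. The affine cone $C$ over $V$ with respect to a sufficiently ample line bundle is Du~Bois \cite[2.14]{BST17}. If $v$ is the vertex and $i\geq1$, then $H^i(V_s,\sO_{V_s})$ is the degree $0$ part of $H^{i+1}_v(\sO_{C_s})$, compatibly with Frobenius. So if $C_s$ is $F$-anti-nilpotent, or just $F$-injective, then $V_s$ is weakly ordinary.
\end{exmp}

\begin{exmp}[\emph{Mixed characteristic}]\label{ex:mixed}
Let $E$ be the elliptic curve $y^2=x^3-x$ over $B=\Spec\bZ[1/2]$, let $L$ be ample on $E\times_BE$, and put $X=\Spec\bigoplus_{m\geq0}H^0(L^m)$. Then $X\to B$ is flat and its fibers are cones over abelian surfaces. The generic fiber is Du~Bois, so it has liftable local cohomology \cite{KK20}.

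At the vertex of the fiber over $p$ we have $H^2_v(\sO_{X_p})=H^1(E_p\times E_p,\sO)\neq0$. If $p\equiv3\pmod4$, then $E_p$ is supersingular and Frobenius kills this group. By \cite[2.2]{DDM21}, $X_p$ does not have liftable local cohomology over $\bF_p$, hence not over $B$ either. Every neighborhood of the generic vertex contains such a vertex.
\end{exmp}

\subsection{Cartier modules}

The next example shows why Theorem~\ref{thm:tech} does not follow formally from the surjectivity of $\kappa$, even when the Hasse--Witt matrix is generically invertible.

\begin{exmp}\label{ex:matrix}
Let $R=\bF_p[[t]]$ and let $\Phi$ be the Cartier structure on $R$ with $\Phi(t^{p-1})=1$ and $\Phi(t^i)=0$ for $0\leq i<p-1$. Define $\kappa$ on $R^2$ by
\[
\kappa(v)=\Phi(Hv),\qquad H=\begin{pmatrix}1&0\\ t&t^p\end{pmatrix},
\]
where $\Phi$ acts on each coordinate. Then $\kappa(t^{p-1},0)=(1,0)$ and $\kappa(t^{p-2},0)=(0,1)$, so $R^2$ is pure. However $\kappa(0\oplus R)=0\oplus tR$, so $R^2$ is not anti-nilpotent. By Lemma~\ref{lem:hasse} below, this can happen only because $\det H$ vanishes to high order.
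\end{exmp}

\section{Cartier modules over local rings}\label{sec:cartier}

\begin{lem}\label{lem:serre}
Anti-nilpotent Cartier modules are closed under submodules, quotients and extensions. The same holds for Cartier modules that are formally anti-nilpotent at a given point.
\end{lem}

\begin{proof}
Let $0\to M'\to M\to M''\to0$ be exact. If $M$ is anti-nilpotent, then so is $M'$, and every Cartier submodule of $M''$ is a quotient of its preimage, hence pure. Conversely, a Cartier submodule $N\subseteq M$ is an extension of its image in $M''$ by $N\cap M'$. If both are pure, so is $N$. The last claim follows since completion is exact.
\end{proof}

\begin{say}\textsc{Free modules.}\label{say:free}
Let $(R,\frm)$ be an $F$-finite regular local ring. Then $F_*R$ is a free $R$-module and $\Hom_R(F_*R,R)$ is free of rank one over $F_*R$. Fix a generator $\Phi$. For an $r\times r$ matrix $H$ over $R$, let $M(H)$ denote $R^r$ with the Cartier structure $\kappa(v)=\Phi(Hv)$.

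For $v\in R^r$ let $v^{[p]}$ be the vector of $p$-th powers of its coordinates. For a submodule $N\subseteq R^r$ let $N^{[p]}$ be the submodule generated by the $v^{[p]}$ with $v\in N$. Then
\begin{equation}\label{eq:root}
\Phi(Rw)\subseteq N\quad\Longrightarrow\quad w\in N^{[p]}.
\end{equation}
Indeed, let $(e_\alpha)$ be a basis of $R$ over $R^p$ and write $w=\sum e_\alpha w_\alpha^{[p]}$. Every coordinate functional on $F_*R$ has the form $\Phi(g_\alpha\,\cdot)$, so $w_\alpha=\Phi(g_\alpha w)\in N$.

We write $\ord$ for the $\frm$-adic order of elements and ideals. It is additive on products, since $R$ is regular.
\end{say}

\begin{lem}\label{lem:hasse}
If $\ord(\det H)<p-1$, then $M(H)$ is anti-nilpotent, and each of its Cartier submodules is a direct summand of $R^r$ as an $R$-module.
\end{lem}

\begin{proof}
Put $h=\det H\neq0$. Let $N\neq0$ be a Cartier submodule of rank $l$, and put $N'=\kappa(N)$. By \eqref{eq:root} we have $HN\subseteq N'^{[p]}$. Let $J$, resp.\ $J'$, be the ideal generated by the maximal minors of all $r\times l$ matrices with columns in $N$, resp.\ $N'$. Then $J'\subseteq J$ and $J\neq0$.

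Let $Q$ be an $r\times l$ matrix with columns in $N$. The columns of $HQ$ lie in $N'^{[p]}$, so by multilinearity its maximal minors lie in $J'^{[p]}$. A maximal minor $\delta$ of $Q$ equals $\pm\det(Q\,|\,Q_1)$, where $Q_1$ consists of $r-l$ standard basis vectors. Laplace expansion gives
\[
h\delta=\pm\det(HQ\,|\,HQ_1)\in J'^{[p]}.
\]
Thus $hJ\subseteq J'^{[p]}$. In particular $J'\neq0$, and
\[
p\ord J'\leq\ord h+\ord J\leq\ord h+\ord J'.
\]
Since $\ord h<p-1$, this forces $J'=R$. So some $l$ elements of $N'$ have a unit maximal minor, and they span a direct summand $L\subseteq R^r$ of rank $l$. The module $N/L$ has rank $0$ and lies in the free module $R^r/L$, so it vanishes. Hence $N=N'=L$.
\end{proof}

\noindent
The order of the determinant can be bounded using only the purity of a tensor power. This gives our first criterion.

\begin{prop}\label{prop:power}
Let $r\geq1$ and $m>\dim R$. If $M(H^{\otimes rm})$ is pure, then $M(H)$ is anti-nilpotent.
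\end{prop}

\begin{proof}
The natural surjection
\[
(R^r)^{\otimes rm}\longrightarrow\Bigl(\textstyle\bigwedge^rR^r\Bigr)^{\otimes m}=R
\]
has integer coefficients in the standard bases, so it commutes with $\Phi$. It intertwines $H^{\otimes rm}$ and $h^m$, where $h=\det H$. Hence $M(h^m)$ is pure. As in Fedder's criterion \cite{Fed83}, this implies $h^m\notin\frm^{[p]}$, because $\Phi(\frm^{[p]})\subseteq\frm$. Since $\frm^{(p-1)\dim R+1}\subseteq\frm^{[p]}$, we get
\[
m\ord h\leq(p-1)\dim R.
\]
So $\ord h<p-1$ and Lemma~\ref{lem:hasse} applies.
\end{proof}

\noindent
The second criterion is an inversion of adjunction. For $d=1$ it is, in dual form, the mechanism behind the deformation theorem of Ma and Quy \cite[4.2]{MQ18}. We need it for a root of an equation, and for submodules that are not stable under that root.

\begin{prop}\label{prop:root}
Let $(R,\frm)$ be a noetherian local $\bF_p$-algebra, $(M,\kappa)$ a Cartier module and $t$ an $R$-linear endomorphism of $M$. Assume that
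\begin{enumerate}
\item $\kappa\circ t^p=t\circ\kappa$,
\item $t^d$ is multiplication by some $f\in\frm$, where $d$ divides $p-1$, and
\item $(M/tM,\ \kappa\circ t^{p-1})$ is an anti-nilpotent Cartier module over $R$.
\end{enumerate}
Then $(M,\kappa)$ is anti-nilpotent.
\end{prop}

\begin{proof}
For $j\geq0$ put
\[
\kappa_j:=\kappa\circ t^{(j+1)(p-1)}=\kappa\circ f^{(j+1)(p-1)/d}.
\]
By (i), $\kappa_0$ preserves $tM$ and $\kappa_j\circ t^j=t^j\circ\kappa_0$. So $\kappa_j$ preserves $t^jM$ and $t^{j+1}M$, and $t^j$ induces a surjection of Cartier modules
\[
(M/tM,\kappa_0)\longrightarrow(t^jM/t^{j+1}M,\kappa_j).
\]
The target is therefore anti-nilpotent.

Let $N\subseteq M$ be a Cartier submodule and put $N_j=N\cap t^jM$. The second formula for $\kappa_j$ shows that $\kappa_j(N)\subseteq\kappa(N)\subseteq N$. Hence $N_j/N_{j+1}$ is a Cartier submodule of $(t^jM/t^{j+1}M,\kappa_j)$, and so it is pure. This gives $N_j\subseteq\kappa(N)+N_{j+1}$ for every $j$, and consequently
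\[
N=\kappa(N)+(N\cap f^aM)\quad\text{for every }a\geq0.
\]
By the Artin--Rees lemma, $N\cap f^aM\subseteq fN$ for large $a$. Nakayama's lemma now shows that $N=\kappa(N)$.
\end{proof}

\section{Reductions of smooth families}\label{sec:smooth}

\begin{terminology}\label{term}
Consider a statement about the reductions of finitely many schemes, morphisms and coherent sheaves of finite type over $k$. We say that it holds \emph{for ordinary reductions} if there are a smooth projective $k$-scheme $W$ and models of all the data over some $A$, with $W_A$ smooth and projective, such that the statement holds for every $s:A\to\bF$ with $W_s$ weakly ordinary.

Since $s$ is not required to be surjective, this remains true when $A$ is enlarged. Taking the disjoint union of the schemes $W$, we see that if finitely many statements hold for ordinary reductions, then so does their conjunction.

We enlarge $A$ without further comment. In this way the finitely many higher direct images in an argument commute with reduction, and smoothness, normal crossings, local freeness, global generation, surjectivity and vanishing of cohomology pass to all reductions; see \cite[\S2.2]{MS11}. We write $p$ for the characteristic of $\bF$.
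\end{terminology}

\begin{lem}\label{lem:congruence}
For every $d\geq1$, the congruence $p\equiv1\pmod d$ holds for ordinary reductions.
\end{lem}

\begin{proof}
We may replace $d$ by a multiple, so assume $d\geq3$. Let $W\subset\bP^{d-1}$ be the Fermat hypersurface of degree $d$. Frobenius acts on the standard generator of $H^{d-2}(W_s,\sO)$ by the coefficient of $(x_1\cdots x_d)^{p-1}$ in $(\sum x_i^d)^{p-1}$. This is zero unless $d$ divides $p-1$.
\end{proof}

\begin{say}\textsc{The Cartier operator.}\label{say:operator}
Let $Y$ be smooth over a finite field. The Grothendieck dual of $\sO_Y\to F_*\sO_Y$ is the Cartier operator $\kappa:F_*\omega_Y\to\omega_Y$. For $\pi$ proper it makes each $R^j\pi_*\omega_Y$ a Cartier module. We use the following standard facts.
\begin{enumerate}
\item If $q:Y'\to Y$ is a proper morphism of smooth varieties of the same dimension, then the trace $Rq_*\omega_{Y'}\to\omega_Y$ commutes with $\kappa$. Indeed, it is dual to $\sO_Y\to Rq_*\sO_{Y'}$, which commutes with Frobenius.
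\item If $Y$ is projective and weakly ordinary, then $\kappa$ is bijective on every $H^j(Y,\omega_Y)$, by Serre duality.
\item Let $E=\sum E_i$ be a reduced simple normal crossing divisor. Then $\kappa$ extends to $\omega_Y(E)$, and on $\omega_E=\omega_Y(E)/\omega_Y$ it induces the dual of the Frobenius of $E$. Filtering by the number of polar components and taking residues exhibits the Cartier module $\omega_E$ as an iterated extension of the $\omega_{E_I}$, where $E_I=\bigcap_{i\in I}E_i$ and $I\neq\emptyset$.
\end{enumerate}
\end{say}

\noindent
The next statement is \cite[5.10]{MS11} and \cite[4.4]{BST17}. We repeat their argument in order to have it in the form of Terminology~\ref{term}.

\begin{prop}\label{prop:pure}
Let $\pi:Y\to\bP^n_k$ be a morphism from a smooth projective $k$-scheme. Then, for ordinary reductions, all the $R^j\pi_{s*}\omega_{Y_s}$ are pure.
\end{prop}

\begin{proof}
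Choose $m>0$ such that all $(R^j\pi_*\omega_Y)(m)$ are globally generated and have no higher cohomology. The pull-back $D$ of a general hypersurface of degree $m$ is a smooth divisor, possibly empty. Take $W=Y\sqcup D$, fix $s$ with $W_s$ weakly ordinary, and drop $s$ from the notation.

By the sequence $0\to\omega_Y\to\omega_Y(D)\to\omega_D\to0$, the five lemma and (\ref{say:operator})(ii), $\kappa$ is bijective on
\[
H^j(Y,\omega_Y(D))=H^0\bigl(\bP^n,(R^j\pi_*\omega_Y)(m)\bigr).
\]
The Cartier operator of $\omega_Y(D)$ factors as
\[
F_*\bigl(\omega_Y(D)\bigr)\subseteq F_*\bigl(\omega_Y(pD)\bigr)=(F_*\omega_Y)(D)\xrightarrow{\ \kappa\otimes1\ }\omega_Y(D).
\]
So $(F_*R^j\pi_*\omega_Y)(m)\to(R^j\pi_*\omega_Y)(m)$ is surjective on global sections. It is then surjective, because its target is globally generated.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $U\subset\bP^n_k$ be a smooth locally closed subvariety and $g:V\to U$ a smooth projective morphism of pure relative dimension $e$. Then, for ordinary reductions, all the $R^jg_{s*}\omega_{V_s}$ are formally anti-nilpotent.
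\end{prop}

\begin{proof}
The sheaves $R^ig_*\sO_V$ are locally free by Hodge theory, and we may assume the same for the reductions. Fix $j$ and let $r$ be the rank of $R^{e-j}g_*\sO_V$. If $r=0$ there is nothing to prove. Otherwise put $a=r(n+1)$, and let $g':V'\to U$ be the $a$-fold fiber power of $g$.

Choose a smooth projective compactification $Y'\supset V'$ on which $g'$ extends to a morphism $Y'\to\bP^n$. Since $g'$ is proper and $V'$ is dense in $Y'$, the preimage of $U$ is $V'$. By Proposition~\ref{prop:pure}, $R^{aj}g'_{s*}\omega_{V'_s}$ is pure for ordinary reductions. Fix such an $s$ and drop it from the notation.

Let $x\in U$ and $R=\widehat\sO_{U,x}$. After trivializing $\omega_U$, its Cartier operator $\kappa_U$ becomes a generator $\Phi$ as in (\ref{say:free}). By duality,
\[
R^jg_*\omega_V\simeq\mathcal{H}om_U(R^{e-j}g_*\sO_V,\omega_U),\qquad \kappa(\varphi)=\kappa_U\circ\varphi\circ F.
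\]
Choose a local basis $(b_i)$ of $R^{e-j}g_*\sO_V$ and write $F(b_i)=\sum_lH_{il}b_l$. Then the completion of $R^jg_*\omega_V$ at $x$ is $M(H)$.

The K\"unneth decomposition of $R^{a(e-j)}g'_*\sO_{V'}$ is compatible with Frobenius, and one of its summands is $(R^{e-j}g_*\sO_V)^{\otimes a}$. Dually, $M(H^{\otimes a})$ is a direct summand of the completion of $R^{aj}g'_*\omega_{V'}$ at $x$. So it is pure. Since $n+1>\dim R$, Proposition~\ref{prop:power} shows that $M(H)$ is anti-nilpotent.
\end{proof}

\section{Higher direct images of canonical sheaves}\label{sec:direct}

\noindent
We now remove the smoothness assumption from Proposition~\ref{prop:smooth}.

\begin{thm}[= Theorem~\ref{thm:tech}]\label{thm:direct}
Let $\pi:Y\to\bP^n_k$ be a morphism from a smooth projective $k$-scheme. Then, for ordinary reductions, all the $R^j\pi_{s*}\omega_{Y_s}$ are formally anti-nilpotent.
\end{thm}

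\noindent
The proof is by induction on $\dim Y$, together with the following consequence.

\begin{cor}\label{cor:snc}
In the same situation, let $E\subset Y$ be a reduced simple normal crossing divisor. Then, for ordinary reductions, all the $R^j\pi_{s*}\omega_{E_s}$ are formally anti-nilpotent.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:snc}, assuming Theorem~\ref{thm:direct} in dimensions less than $\dim Y$]
By (\ref{say:operator})(iii), the Cartier module $R^j\pi_{s*}\omega_{E_s}$ is an iterated extension of subquotients of the $R^j\pi_{s*}\omega_{(E_I)_s}$. The finitely many $E_I$ are smooth and projective of dimension less than $\dim Y$. Now apply Lemma~\ref{lem:serre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
We may assume that $Y$ is connected, and it is enough to treat the points of one standard affine chart $\bA^n\subset\bP^n$ that meets $Z:=\pi(Y)$. By generic smoothness there is a polynomial $f$ on $\bA^n$ such that $U:=Z\cap(f\neq0)$ is non-empty and smooth, and $\pi^{-1}(U)\to U$ is smooth.

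\smallskip\noindent
\emph{Step 1: Points where $f\neq0$.} On this open set $R^j\pi_{s*}\omega_{Y_s}$ is pushed forward from the closed subscheme $U_s$, so the claim is Proposition~\ref{prop:smooth}. If $f$ has no zero on $Z\cap\bA^n$, we are done. This includes the case $\dim Y=0$.

\smallskip\noindent
\emph{Step 2: Semistable reduction.} We may now assume that $\pi^*f$ is a non-constant rational function on $Y$. Resolve its indeterminacies, and apply the semistable reduction theorem \cite[Ch.~II]{KKMS73} to the fiber over $0\in\bP^1$. After also resolving the singularities away from that fiber, we obtain an integer $d\geq1$, a smooth projective variety $Y'$, a generically finite surjection $q:Y'\to Y$ and a morphism $t:Y'\to\bP^1$ such that, with $\pi'=\pi\circ q$,
\[
t^d=\pi'^*f\qquad\text{and}\qquad E:=t^{-1}(0)\text{ is a reduced simple normal crossing divisor.}
\]
The trace $R^j\pi'_*\omega_{Y'}\to R^j\pi_*\omega_Y$ is surjective, because its composition with the pull-back of forms is multiplication by $\deg q$. Its reductions are surjections of Cartier modules by (\ref{say:operator})(i). By Lemma~\ref{lem:serre}, it remains to treat $R^j\pi'_{s*}\omega_{Y'_s}$ at the points where $f=0$.

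\smallskip\noindent
\emph{Step 3: Points where $f=0$.} Since $\dim Y'=\dim Y$, the inductive hypothesis gives Corollary~\ref{cor:snc} for $(Y',E)$. Together with Lemma~\ref{lem:congruence}, this shows that for ordinary reductions $d$ divides $p-1$ and all the $R^j\pi'_{s*}\omega_{E_s}$ are formally anti-nilpotent. Fix such an $s$, drop it from the notation, and restrict everything to $\bA^n$.

Over $\bA^n$ the function $t$ is regular. It therefore acts $\sO_{\bA^n}$-linearly on $M:=R^j\pi'_*\omega_{Y'}$, with $t^d=f$ and $\kappa\circ t^p=t\circ\kappa$. Consider the exact sequence
\[
0\longrightarrow\omega_{Y'}\xrightarrow{\ t\ }\omega_{Y'}\xrightarrow{\ \rho\ }\omega_E\longrightarrow0,
\]
where $\rho(\eta)$ is the class of $\eta/t$ in $\omega_{Y'}(E)/\omega_{Y'}$. Since $\kappa(\eta/t)=\kappa(t^{p-1}\eta)/t$, the map $\rho$ intertwines $\kappa\circ t^{p-1}$ with the Cartier operator of $\omega_E$. The long exact sequence of direct images yields an injection of Cartier modules
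\[
(M/tM,\ \kappa\circ t^{p-1})\hookrightarrow R^j\pi'_*\omega_E.
\]
So the left hand side is formally anti-nilpotent. If $x\in\bA^n$ and $f(x)=0$, then $\widehat M_x$ satisfies the three assumptions of Proposition~\ref{prop:root} over $\widehat\sO_{\bA^n,x}$. Hence it is anti-nilpotent.
\end{proof}

\begin{rem}
The fiber powers used in Step~1 may have dimension larger than $\dim Y$. This does not disturb the induction, because only Proposition~\ref{prop:pure} is applied to them.
\end{rem}

\section{Du Bois singularities}\label{sec:DB}

\begin{say}\textsc{An embedded resolution.}\label{say:DB}
Let $X\subset\bA^n_k$ be a closed subscheme of dimension less than $n$, with closure $\overline X\subset\bP^n$. Choose a projective birational morphism $\pi:Y\to\bP^n$ from a smooth variety, which is an isomorphism away from $\overline X$, such that $E:=\pi^{-1}(\overline X)_{\rm red}$ is a simple normal crossing divisor. Over $\bA^n$ there is a natural morphism
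\begin{equation}\label{eq:DB}
\sO_X\longrightarrow R\pi_*\sO_E.
\end{equation}
By \cite{Sch07}, $X$ is Du~Bois if and only if \eqref{eq:DB} is a quasi-isomorphism.
\end{say}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Terminology~\ref{term}, it is enough to treat the members of a finite affine cover. So we may assume that we are in the situation of (\ref{say:DB}). We may also assume that $R\pi_{s*}\sO_{Y_s}=\sO_{\bP^n_s}$ for all reductions and, if $X$ is Du~Bois, that all reductions of \eqref{eq:DB} are quasi-isomorphisms. Fix a reduction for which the conclusion of Corollary~\ref{cor:snc} holds, and drop it from the notation.

Let $x\in X$. Localizing at $x$ and taking local cohomology gives a map
\[
\alpha:H^i_x(\sO_{X,x})\longrightarrow G:=\bH^i_x\bigl((R\pi_*\sO_E)_x\bigr)
\]
that commutes with Frobenius. By Grothendieck duality and local duality, the Matlis dual $G^\vee$ is the completion at $x$ of $R^j\pi_*\omega_E$, where $j=n-1-i-\dim\overline{\{x\}}$. Under this identification the dual of Frobenius is $\kappa$. If $L\subseteq G$ is $F$-stable, then $(G/L)^\vee$ is a Cartier submodule of $G^\vee$, so it is pure. Dually, Frobenius is injective on $G/L$. Thus $G$ is anti-nilpotent, and so is its $F$-stable submodule $\im\alpha$.

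If $X$ is the reduction of a Du~Bois scheme, then $\alpha$ is an isomorphism. This proves (ii).

For (i) it remains to identify $\ker\alpha$. The perfection $\sO_{\rm perf}=\varinjlim_F\sO$ satisfies descent for abstract blow-ups, by a theorem of Gabber \cite[\S3]{BST17}. That is, over $\bA^n$ there is a distinguished triangle
\[
\sO_{\bA^n,\rm perf}\longrightarrow R\pi_*\sO_{Y,\rm perf}\oplus\sO_{X,\rm perf}\longrightarrow R\pi_*\sO_{E,\rm perf}\xrightarrow{\ +1\ }.
\]
Since $R\pi_*\sO_Y=\sO_{\bP^n}$, the map $\alpha$ becomes an isomorphism in the direct limit along Frobenius. So every element of $\ker\alpha$ is killed by a power of Frobenius. The converse holds because Frobenius is injective on $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Assume the weak ordinarity conjecture. We first recall from \cite[\S5]{MS11} why every smooth projective $W$ is then weakly ordinary at a dense set of closed points. For a component $W'$ of $W$ and $1\leq i\leq\dim W'$, the group $H^i(W',\sO)$ injects into the top cohomology of a smooth $i$-dimensional complete intersection of sufficiently ample divisors in $W'$. Let $V$ be the product of those of these finitely many varieties whose top cohomology is non-zero. By the K\"unneth formula, if Frobenius is bijective on $H^{\dim V}(V_s,\sO)$, then $W_s$ is weakly ordinary.

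So Du~Bois schemes have dense $F$-anti-nilpotent type by Theorem~\ref{thm:main}. Conversely, a scheme of dense $F$-anti-nilpotent type has dense $F$-injective type, hence is Du~Bois by \cite{Sch09}. This proves that (i) implies (ii).

If (ii) holds, then Du~Bois schemes have dense $F$-injective type. This implies (i) by \cite[Theorem~B]{BST17}; see also Example~\ref{ex:cone}.
\end{proof}

\section{Deformations of singularities with liftable local cohomology}\label{sec:defo}

\begin{say}\textsc{Liftable local cohomology.}\label{say:lift}
Let $S$ be a noetherian ring. Following \cite[1.1]{KK20}, a noetherian local $S$-algebra $T$ has \emph{liftable local cohomology over $S$} if every surjection $T'\to T$ of noetherian local $S$-algebras with nilpotent kernel induces surjections on local cohomology at the maximal ideal.

Suppose that $S$ contains a field, $K$ is a field over $S$, and $T$ is a local ring of $P_K/I$, where $P_K=K[x_1,\dots,x_n]$. By \cite[2.1]{DDM21}, the lifting property of $T$ is the same over the prime field, over $S$ and over $K$, and it holds if and only if all the natural maps
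\begin{equation}\label{eq:ext}
\Ext^j_{P_K}(P_K/I,P_K)\longrightarrow H^j_I(P_K)
\end{equation}
are injective at the given point. We then call $T$ \emph{liftable}; the term in \cite{DDM21} is \emph{cohomologically full}. The non-liftable locus is the union of the supports of the kernels of \eqref{eq:ext}. So it is closed, and its formation commutes with extensions of $K$.

We use two further results.
\begin{enumerate}
\item Let $T$ be a quotient of a regular local ring containing a field, and $t$ a non-zero-divisor in its maximal ideal. If $T/tT$ has liftable local cohomology over the prime field, then so do $T$ and all its localizations at primes \cite[3.1, 3.4]{DDM21}.
\item If the fibers of a flat morphism $X\to B$ of finite type have liftable local cohomology over $B$, then the cohomology sheaves of the relative dualizing complex are flat over $B$ and commute with base change \cite[1.4]{KK20}.
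\end{enumerate}
\end{say}

\noindent
The next proposition passes from a generic fiber to general fibers. Its proof is close to that of the generic freeness theorem for local cohomology of Cid-Ruiz and Smirnov \cite{CS23}, but we also need the flatness of a cokernel.

\begin{prop}\label{prop:generic}
Let $S$ be a noetherian domain containing a field, $P=S[x_1,\dots,x_n]$, and $I\subset P$ an ideal. If the generic fiber of $P/I$ is liftable at every point, then so are all fibers over a dense open subset of $\Spec S$.
\end{prop}

\begin{proof}
We may invert finitely many non-zero elements of $S$, and we use generic freeness throughout. A bounded complex of flat $S$-modules with flat cohomology has the property that its cohomology commutes with base change. A finite $P$-module $Q$ that is flat over $S$ has a finite resolution by finite projective $P$-modules. So for any finite $P$-module $Q$ we may arrange that all $\Ext^j_P(Q,P)$ are flat and commute with base change. Put $E^j=\Ext^j_P(P/I,P)$.

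Suppose first that $S$ has characteristic $p$. The maps
\[
\theta^j:E^j\longrightarrow\Ext^j_P(P/I^{[p]},P)
\]
are injective on the generic fiber, since \eqref{eq:ext} factors through them. We may assume that they are injective with flat cokernel. They are then injective on every fiber. On a fiber, the transition maps in
\[
H^j_I(P_K)=\varinjlim_e\Ext^j_{P_K}(P_K/I^{[p^e]}P_K,P_K)
\]
are Frobenius pull-backs of $\theta^j_K$. They are injective because Frobenius is flat on $P_K$. So \eqref{eq:ext} is injective.

Now suppose that $S\supseteq\bQ$. Let $D=S\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ be the Weyl algebra, with its filtration $D_l$ by order. It is a noetherian ring. For $0\neq g\in P$ there is, over the fraction field of $S$, a Bernstein--Sato equation
\[
b(\lambda)g^\lambda=\delta(\lambda)g^{\lambda+1},\qquad 0\neq b\in\bQ[\lambda];
\]
the rationality of $b$ is \cite{Kas76}. We may assume that $\delta\in D[\lambda]$. Since $b(-m)$ is a unit for all large $m$, the module $P[1/g]$ is generated over $D$ by a single power of $g$. Apply this to the terms of a \v Cech complex on generators of $I$. It follows that we may take all $H^j_I(P)$ to be finite over $D$.

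The map $E^j\to H^j_I(P)$ is injective on the generic fiber and $E^j$ is finite over $P$, so we may assume that it is injective. Choose a finite $P$-submodule $G\supseteq E^j$ that generates $H^j_I(P)$ over $D$. Then $\bigoplus_{l\geq0}D_lG/D_{l-1}G$ is finite over a polynomial ring over $S$. We may thus assume that this module and $G/E^j$ are flat. Then $H^j_I(P)$ and $H^j_I(P)/E^j$ are flat for all $j$. So the cohomology of the \v Cech complex commutes with base change, and \eqref{eq:ext} is injective on every fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $X^\circ$ be the set in (i). By the topological Nagata criterion \cite[24.2]{Mat86}, we must check that for $x\in X^\circ$, the set $X^\circ$ contains a non-empty open subset of $\overline{\{x\}}$ and every generization of $x$.

For the first, replace $B$ by the reduced closure of $f(x)$, so that $x$ lies in the generic fiber. The non-liftable locus of that fiber is closed in it and does not contain $x$. We may therefore shrink $X$ and $B$ so that both are affine and the generic fiber is liftable everywhere. Now apply Proposition~\ref{prop:generic}.

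For the second, let $y\neq x$ be a generization of $x$. Choose a discrete valuation ring $V$ and a map $\Spec V\to X$ sending the generic point to $y$ and the closed point to $x$. It defines a section of $X_V\to\Spec V$, with generic point $y'$ and closed point $x'$. The special fiber of $X_V$ is liftable at $x'$, since liftability is invariant under field extensions. Apply (\ref{say:lift})(i) to $\sO_{X_V,x'}$ and a uniformizer of $V$. It shows that $\sO_{X_V,y'}$, which is a local ring of the generic fiber, is liftable. Using invariance under field extensions again, we get $y\in X^\circ$. This proves (i).

For (ii) we may assume that $X=X^\circ=\Spec R$ and $B=\Spec S$, with $R$ a quotient of $P=S[x_1,\dots,x_n]$. Let $R':=R\otimes_{S,F}S\to R$ be the relative Frobenius. It is a map of finite modules over $P'=S[x_1^p,\dots,x_n^p]$, and it induces a homeomorphism on spectra. Consider the maps
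\[
\tau^j:\Ext^j_{P'}(R,P')\longrightarrow\Ext^j_{P'}(R',P').
\]
Their sources and targets are the cohomology modules of the relative dualizing complexes of $R$ and $R'$ over $S$. The fibers of $R'$ are obtained from those of $R$ by field extensions, so they too are liftable. By (\ref{say:lift})(ii), these modules are flat over $S$. Hence $\tau^j$ and its cokernel commute with base change. On a geometric fiber the $\tau^j$ are dual to the Frobenius actions on local cohomology, so that fiber is $F$-injective exactly where all $\tau^j$ are surjective. The set in (ii) is therefore the complement of the support of the finite module $\bigoplus_j\coker\tau^j$, and so it is open.
\end{proof}

\end{document}
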